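\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Short Periodic Orbits Describe the Quantum Stadium at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work indicates that a few short periodic orbits govern the
smoothed quantum dynamics of a chaotic system after the first recurrence.
We prove that in the stadium billiard short orbits suffice at all times.
Almost every eigenfunction with wave number of order $k$ is, up to a
vanishing error, a superposition of scar functions quantized near its own
energy, on at most $k^{1+\epsilon}$ orbits of length at most
$(1+\epsilon)\lambda^{-1}\ln k$, where $\lambda$ is the Lyapunov exponent.
The exponent in the number of orbits is optimal. For a fixed smoothing time
and polynomially bounded coefficients, so is the constant in the length.
\end{abstract}
\maketitle

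Unstable periodic orbits (POs) are the main link between classical chaos and
quantum spectra \cite{Gutzwiller}. They also leave scars on eigenfunctions,
which Heller explained through the first recurrence of a wave packet
\cite{Heller}. Later recurrences can be obtained from a rapidly growing
number of homoclinic excursions \cite{Tomsovic}. Wisniacki, Borondo, Vergini
and Benito \cite{WBVB} proposed a much more economical picture. They followed
a packet in the stadium for a few periods, at wave numbers near 50, and found
numerically that its band wave functions are made of structures quantized on
a few short POs.

Two lines of work have developed since. One deals with single orbits and
their surroundings. It includes the effect of homoclinic and heteroclinic
circuits \cite{homoclinic}, and rigorous constructions of scarred states
\cite{FND} from coherent sums of wave packets \cite{KaplanHeller}. The other
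is Vergini's short PO theory \cite{Vergini}, in which functions quantized on
the shortest orbits are used as a basis, and orbits are added until their
periods sum to the Heisenberg time. The basis elements, known as scar
functions, have been successful in the stadium \cite{Carlo}, in closed and
open maps \cite{Ermann}, and in smooth potentials \cite{Revuelta}. To our
knowledge, however, their completeness in the semiclassical limit rests on a
count of states and on numerical tests. A count cannot decide the matter,
since the functions are not orthogonal and the orbits need not cover phase
space evenly.

In this Letter we prove that scar functions on short POs reproduce almost all
eigenfunctions of the stadium, and we determine how many orbits are needed
and how long they must be. The picture of Ref.~\cite{WBVB} then holds, for
most initial packets, at any time and any spectral resolution. The scar
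functions may involve propagation for almost twice the Ehrenfest time. No
Egorov theorem seems to be available for the stadium on that scale
\cite{Han}, and we do not need one. Semiclassical propagation is used only
for bounded times, and the rest is controlled by unitarity and a classical
estimate on pairs of orbits.

Let $\Omega$ be a stadium, full or desymmetrized, with Dirichlet conditions.
We measure time by path length, so that $\hat H=(-\nabla^2)^{1/2}$ and
$U(t)=e^{-i\hat Ht}$. We consider the $N$ eigenstates $|n\rangle$ with wave
numbers $k\le k_n\le2k$, and call $P$ the projector on them. By Weyl's law
$N\sim3|\Omega|k^2/4\pi$. The classical flow $\phi^t$ is ergodic, with a
Lyapunov exponent $\lambda>0$ per unit length \cite{Bunimovich}, equal to its
Kolmogorov--Sinai entropy \cite{KS}. We set
\begin{equation}
 L_k=\lambda^{-1}\ln k ,
\end{equation}
which is twice the Ehrenfest time. All POs below are unstable, and avoid the
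corners and the junctions of the boundary.

Along a trajectory we use the path length $\sigma$, and the transverse
displacement and angle $(y,\theta)$, the $y$ axis being mirrored at each
bounce. In the $(y,\theta)$ plane take unstable and stable vectors $e_u,e_s$
of equal length, with $e_u\wedge e_s=1$ and with signs carried along by the
linearized flow. Define
\begin{equation}
 (Y,\Theta)=e_u+ie_s,\qquad \Gamma=\Theta/Y ,
\end{equation}
so that ${\rm Im}\,\Gamma=|Y|^{-2}$. Let $A(\sigma)$ be $Y^{-1/2}$ times a
factor $-1$ for each bounce. The phase of $Y$ is followed continuously. At a
bounce the real and imaginary parts of $Y$ are only rescaled by positive
factors, and the phase is kept in its quadrant. On a PO $\gamma$ of length
$L_\gamma$ one has $A(\sigma+L_\gamma)=e^{-i\pi\nu_\gamma/2}A(\sigma)$, with
$\nu_\gamma$ the Maslov index. The Bohr--Sommerfeld levels are then
\begin{equation}
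 k_{\gamma m}=\frac{2\pi}{L_\gamma}\Big(m+\frac{\nu_\gamma}{4}\Big),
 \label{BS}
\end{equation}
of which we keep those in $[k/2,3k]$. Each level has one tube function and
one scar function,
\begin{align}
 \tau_{\gamma m}&=k^{1/4}\sum_{\rm flights}\chi(\sigma)A(\sigma)\,
   e^{ik_{\gamma m}[\sigma+\Gamma(\sigma)y^2/2]},\label{tube}\\
 \Psi_{\gamma m}&=\int dt\;w(t/T)\,e^{ik_{\gamma m}t}\,U(t)\,\tau_{\gamma m}.
 \label{scar}
\end{align}
The sum runs over one period. The window $w\ge0$ is continuous, vanishes
outside $[-1,1]$, and has $w(0)=1$. The cutoff is
$\chi=\chi_0(d\ln k)\chi_0(\vartheta\ln k)$, where $d(\sigma)$ is the
distance to the wall, $\vartheta(\sigma)$ is the angle between the stable and
unstable lines, and $\chi_0$ rises smoothly from 0 on $[0,1]$ to 1 on
$[2,\infty)$. Where $\chi\neq0$, the quantities $|Y|^{\pm1}$ and $|\Gamma|$,
and the Lipschitz constants of $\chi,A,\Gamma$, are bounded by powers of
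$\ln k$.

Apart from the cutoff and the convention for the lengths of $e_u$ and $e_s$,
Eq.~(\ref{tube}) is the construction of Ref.~\cite{Vergini}.
Equation~(\ref{scar}) is the usual dynamical average. The choice of
Ref.~\cite{Revuelta}, a cosine window with $T$ the Ehrenfest time, is covered
by our first result.

\emph{Theorem 1.} Fix $0<\epsilon<1/2$ and $\delta>0$, and let $T=T(k)$
satisfy $1\le T\le(1-\epsilon)L_k$. For large $k$ there is a set of at most
$k^{1+\epsilon}$ POs, all with $L_\gamma\le(1+\epsilon)L_k$, and there are
coefficients $c^n_{\gamma m}$ on these orbits, such that
\begin{equation}
 \lim_{k\to\infty}\frac1N\sum_n
 \Big\|\,|n\rangle-\sum_{\gamma,m}c^n_{\gamma m}\Psi_{\gamma m}\Big\|^2=0 .
 \label{main}
\end{equation}
Moreover $\sum_{\gamma,m}|c^n_{\gamma m}|\le k^3$, and $c^n_{\gamma m}=0$
unless
\begin{equation}
 |k_{\gamma m}-k_n|\le\Delta\equiv(\ln k)^\delta/T .
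 \label{local}
\end{equation}

\emph{Theorem 2.} Fix $0<\epsilon<1/2$, $T\ge1$ and $\omega>0$. Let
${\cal V}_k$ be the set of all sums $\sum c_{\gamma m}\Psi_{\gamma m}$ over
POs with $L_\gamma\le(1-\epsilon)L_k$, with
$\sum|c_{\gamma m}|\le k^\omega$. Then
\begin{equation}
 \lim_{k\to\infty}\frac1N\sum_n{\rm dist}\big(|n\rangle,{\cal V}_k\big)=1 .
\end{equation}

At a fixed smoothing time there is therefore a sharp transition at the length
$L_k$. Shorter orbits capture almost nothing of a typical eigenstate, and
slightly longer ones capture almost all of it. The rule of
Ref.~\cite{Vergini} stops at a length close to $h_T^{-1}\ln k$, with $h_T$
the topological entropy. In the setting of Theorem 2 this is too short
whenever $h_T>\lambda$. The exponent in the number of orbits is optimal for
every $T$. Indeed, Eq.~(\ref{main}) requires $(1-o(1))N$ functions, and an
orbit of length $O(\ln k)$ supplies $O(k\ln k)$ of them, so a number of
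orbits of order at least $k/\ln k$ is necessary.

To state the dynamical consequence, let $z=(x_z,\xi)$ denote a point with
wave vector $k\xi$. For a profile $\eta\in L^2(\mathbb R^2)$ put
\[
 (S_z\eta)(x)=k^{1/2}e^{ik\xi\cdot(x-x_z)}\,\eta\big(k^{1/2}(x-x_z)\big).
\]
The coherent states are $g_z=S_zg$, with $g=\pi^{-1/2}e^{-|x|^2/2}$. Let
$d\mu=(k/2\pi)^2d^2x\,d^2\xi$ and $D=\{x_z\in\Omega,\ 1<|\xi|<2\}$, so that
$\mu(D)\sim N$. If $\Pi$ projects on the span of the scar functions of
Theorem 1, we shall obtain
\begin{equation}
 \lim_{k\to\infty}\ \sup_{t\in\mathbb R}\ \frac1N\int_D
 \|(1-\Pi)U(t)g_z\|^2\,d\mu=0 .
 \label{alltimes}
\end{equation}
One set of short orbits thus serves before and after the Heisenberg time. By
Plancherel's identity the same holds for the band wave functions
$\int W(t)e^{iEt}U(t)g_z\,dt$ of Ref.~\cite{WBVB}. Their relative error, in
mean square over $z$ and $E$, tends to zero uniformly in the window $W$.

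The proofs use two standard inputs. The first is the propagation of Gaussian
beams for bounded times \cite{Ralston}. With $\kappa=k|\xi|$, coordinates
$(\sigma,y)$ centered at $x_z$, and any complex vector $(Y,\Theta)$ with
${\rm Im}(\Theta\bar Y)=1$, consider the normalized packet
\begin{equation}
 (k\kappa)^{1/4}(\pi Y)^{-1/2}\,
 e^{i\kappa(\sigma+\Gamma y^2/2)-k\sigma^2/2},
 \label{packet}
\end{equation}
where again $\Gamma=\Theta/Y$. Suppose that the path from $z$ to $\phi^tz$
has interior endpoints and is regular, meaning that it reflects only
transversally and at smooth points. Then $U(t)$ maps (\ref{packet}) to the
packet at $\phi^tz$ whose $(Y,\Theta)$ has been transported by the linearized
flow, times $-1$ per bounce. The error is $o(1)$ in norm, locally uniformly
in the data. Carried to all orders, the construction gives $U(t)g_z$, to any
power of $1/k$, as a Gaussian at $\phi^tz$ times polynomials in the scaled
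coordinates. Near a bounce it gives an incident and a reflected term.

The second input is the existence of Pesin charts for billiards \cite{KS}.
Let $f$ be the collision map, $\bar\ell$ the mean free path, and
$\Lambda=\lambda\bar\ell$. For any small $a>0$, almost every collision $X$ is
the center of an affine chart $(u,s)$, defined on a square of half side
$q(X)\le1$ and measurable in $X$, with the following properties.
(i) The ratio $q(fX)/q(X)$ lies in $[e^{-a},e^a]$. The chart has Lipschitz
constant at most 1, and its inverse at most $1/q$.
(ii) On the square, $f^{\pm1}$ are smooth, and the lengths of the adjacent
flights and the cosine of the incidence angle exceed $q$.
(iii) In the charts of $X$ and $f^{\pm1}X$, the derivative of $f^{\pm1}$ is
within $a$ of a fixed diagonal matrix whose entries have moduli
$e^{\pm\Lambda},e^{\mp\Lambda}$.
Property (ii) is arranged by shrinking $q$. This is compatible with (i)
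because the logarithm of the distance to the singularities is integrable.

Let $v_j=(u_j,s_j)$, measured in the maximum norm, be the difference of two
orbits lying in the same charts for $0\le j\le J$. By (iii), it grows by at
most $e^{\Lambda+O(a)}$ per step in either direction. The cone $|u|\ge|s|$ is
preserved forwards and expanded by $e^{\Lambda'}$, with
$\Lambda'=\Lambda-O(a)$, and the same holds backwards for $|s|\ge|u|$. Hence
\begin{equation}
 |v_j|\le\max\big(e^{-\Lambda'j}|v_0|,\ e^{-\Lambda'(J-j)}|v_J|\big).
 \label{cone}
\end{equation}

We begin with three facts about the Hilbert--Schmidt norm $\|\cdot\|_2$.
Operators on $L^2(\Omega)$ are extended by zero to $L^2(\mathbb R^2)$. First,
the coherent states resolve the identity, so for any vectors $\psi_z$
\begin{equation}
 \Big\|\int|\psi_z\rangle\langle g_z|\,d\mu\Big\|_2^2
 \le\int\|\psi_z\|^2d\mu .
 \label{HS1}
\end{equation}

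Second, for $K\subset D$ the operator $I_K=\int_K|g_z\rangle\langle g_z|d\mu$
satisfies, uniformly in $K$,
\begin{equation}
 \|I_K-P\|_2\le\mu(D\setminus K)^{1/2}+o(k).
 \label{HS2}
\end{equation}
By (\ref{HS1}) it is enough to take $K=D$. Since $0\le I_D\le1$, we have
$\|I_D-P\|_2^2\le\mu(D)+N-2\int_D\|Pg_z\|^2d\mu$. For $z\in D$ the state
$g_z$, smoothly cut off inside $\Omega$, obeys
$\|(\hat H^2-\kappa^2)g_z\|=O(k^{3/2})$. Thus $\|Pg_z\|\to1$, and
(\ref{HS2}) follows by dominated convergence.

Third, if the profiles $\eta_z$ are independent of $k$, square integrable in
$z$, and orthogonal to $g$, then
\begin{equation}
 \Big\|\int|S_z\eta_z\rangle\langle g_z|\,d\mu\Big\|_2=o(k).
 \label{HS3}
\end{equation}
By (\ref{HS1}) and density it suffices to treat $\eta_z=\zeta(z)\eta$, with
$\zeta$ smooth and compactly supported. The squared norm is the double
integral of
$\zeta(z)\bar\zeta(z')\langle S_{z'}\eta|S_z\eta\rangle
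\langle g_z|g_{z'}\rangle$. As
$|\langle g_z|g_{z'}\rangle|=e^{-k|z-z'|^2/4}$, replacing $\zeta(z')$ by
$\zeta(z)$ costs $O(k^{3/2})$. The integral over $z'$ then vanishes, because
$\int|g_{z'}\rangle\langle S_{z'}\eta|d\mu=\langle\eta|g\rangle=0$.

Let us now choose the orbits. Put
\[
 b=\epsilon\lambda/40,\qquad r=k^{-1/2-\epsilon/5},\qquad j_k=L_k/\bar\ell ,
\]
and fix $a$ much smaller than $\epsilon$. Take a set $B$ of collisions, of
positive measure, on which $q$ and the charts are nearly constant. By the
ergodic theorem, for almost every $X$ and all large $k$ there are integers
$j_\pm$ between $(\frac12+\frac\epsilon4)j_k$ and
$(\frac12+\frac\epsilon3)j_k$ with $f^{\pm j_\pm}X\in B$. We close this
segment as in Katok's lemma \cite{Katok}. Repeated periodically, its charts
form a closed chain. If $B$ is chosen small enough, the closing link obeys
(i) and (iii) with $O(a)$ in place of $a$, and moves the origin by at most
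$aq$. Write the equations for a periodic orbit of the chain by solving for
$u$ backwards and for $s$ forwards. They define a contraction in the norm
$\max_j|v_j|/q_j$, whose fixed point is a PO inside the halved charts. By
(iii) this PO is unstable, and its invariant lines are within $O(a)$ of the
chart axes.

By (\ref{cone}) the PO passes within $k^{-1/2-\epsilon/4+O(a)}\le r$ of $X$,
and the distances between corresponding collisions have a bounded sum. Its
length is therefore $(j_++j_-)\bar\ell\,(1+o(1))\le(1+\epsilon)L_k$.

By the theorems of Lusin and Egorov in measure theory, there is a compact set
$K_0$ of collisions, of nearly full measure, on which this construction is
uniform. On $K_0$ we can also assume that $q$ is bounded below, that the
ergodic averages of the flight length converge uniformly, and that the chart
of $f^jX$ is continuous in $X$ for each $j$. Let $K\subset D$ be a compact
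set, of nearly full volume, of points whose next collision lies in $K_0$.
Constants $C$ may depend on $K$.

Choose a maximal $r$-separated subset of $K_0$, and close the orbit of each
of its points. This gives at most $Cr^{-2}\le k^{1+\epsilon}$ POs. Given
$z\in K$, take the chosen point nearest to the next collision of $z$. Let
$p(z)$ be the point of the associated PO that has the same $|\xi|$ as $z$ and
the same distance to the corresponding collision. Then
\begin{equation}
 |p(z)-z|\le Cr=o(k^{-1/2}).
 \label{close}
\end{equation}
The invariant lines at $p(z)$ tend to those at $z$. Indeed, for each fixed
$j$ they lie in $j$-step images of cones that tend to the corresponding
images for $z$, and those images shrink to lines as $j\to\infty$.

Number the collisions of the chain starting from the one that follows $p(z)$.
For $|j|\le j_k$, collision $j$ occurs at time $j\bar\ell+O(a|j|)+O(1)$, and
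its chart has size at least $e^{-O(a)|j|}/C$. By (i) and (ii), the angle
$\vartheta$ at $\phi^tp(z)$ is then at least $e^{-O(a)|t|}/C$ for
$|t|\le(1-\epsilon/2)L_k$.

The interplay among these orbits is limited by the following estimate, which
says that few of them can meet at two distant instants.

\emph{Lemma.} Let $z\in K$, $|t|\le(1-\epsilon/2)L_k$ and
$\rho=k^{-1/2}e^{b|t|}$, and suppose that $\chi\neq0$ at $\phi^tp(z)$. The
points $z'\in K$ with
\begin{equation}
 |z'-z|\le\rho,\qquad|\phi^tp(z')-\phi^tp(z)|\le\rho
 \label{pairs}
\end{equation}
form a set of $\mu$-measure at most $Ce^{-b|t|}$.

\emph{Proof.} Take $t\ge0$; for $t<0$ exchange $u$ and $s$. Write $p=p(z)$
and $p'=p(z')$, and let $J$ be the number of the collision following
$\phi^tp$. In the charts of $p$, the collisions following $p'$ and $\phi^tp'$
are within $C\rho$ and $C\rho e^{O(a)t}$ of collisions 0 and $J$ of $p$,
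respectively. Iterate the first forwards and the second backwards, up to the
middle index. Since $J\le(1-\epsilon/2+O(a))j_k$, the separations stay below
\[
 Ck^{-1/2+\epsilon/40}\,k^{1/2-\epsilon/4+O(a)}\le k^{-\epsilon/5}.
\]
The charts have size at least $k^{-O(a)}$, so both stretches remain inside
them. Their collision times differ from those of $p$ by less than
$k^{-\epsilon/6}$, which is much shorter than any adjacent flight. Hence the
two stretches end at the same collision, and form a single segment of $J$
steps in the charts.

Compare two such segments. If their initial difference has $|u|\ge|s|$, it
expands throughout. So in all cases
\[
 |u|\le\max\big(|s|,\ C\rho\,e^{-(\lambda-O(a))t}\big).
\]
The $Cr$-neighborhood of all admissible initial collisions therefore has
$u$-width at most $C(\rho e^{-(\lambda-O(a))t}+r)$ at each $s$. It contains
the next collision of every admissible $z'$. The other three coordinates of
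$z'$, namely $s$, $|\xi|$ and the distance to the collision, range over
intervals of length $C\rho$. The measure is thus at most
\[
 Ck^2\rho^3\big(\rho\,e^{-(\lambda-O(a))t}+r\big)\le Ce^{-bt},
\]
where we used $k^{1/2}r=k^{-\epsilon/5}\le e^{-8bt}$. \hfill$\square$

Next we recombine the scar functions of each orbit into functions attached to
its points. Fix $z\in K$, put the origin of $\sigma$ at $p(z)$, and drop the
index $\gamma$. Let
\[
 F(\sigma)=\frac{\kappa^{1/4}}{\pi^{1/2}}e^{i\kappa\sigma-k\sigma^2/2},
 \qquad F_m=\frac1L\int F e^{-ik_m\sigma}d\sigma ,
\]
and $\Phi_z(t)=\sum_mF_me^{ik_mt}\tau_m$. The $F_m$ form a Gaussian of width
$k^{1/2}$ around $k_m=\kappa$, with $\sum|F_m|=O(k^{1/4})$. Uniformly in $z$
and $t$,
\begin{equation}
 \Phi_z(t)=\chi(-t)\,G_{z,t}+O(k^{-1/5}),
 \label{poisson}
\end{equation}
where $G_{z,t}$ is the packet (\ref{packet}) at $\phi^{-t}p(z)$, with
$A(-t)$ in place of $Y^{-1/2}$ and with $\Gamma=\Gamma(-t)$.

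To see this, replace $k_m$ by $\kappa$ in the transverse Gaussian of
(\ref{tube}). Up to powers of $\ln k$, this changes $\tau_m$ by
$|k_m-\kappa|/k$ in norm, and hence $\Phi_z(t)$ by $k^{-1/4}$. The sum can
then be extended to all $m$ with an exponentially small error. Because of the
quantization rule (\ref{BS}), Poisson summation gives
\[
 A(\sigma)\sum_mF_me^{ik_m(\sigma+t)}=\sum_lA(\sigma+lL)F(\sigma+lL+t).
\]
Summed over the flights of one period, this is a single longitudinal Gaussian
centered at $\sigma=-t$. Freezing $\chi,A,\Gamma$ at its center costs
$k^{-1/2}$ times a power of $\ln k$, which proves (\ref{poisson}).

Now define
\begin{equation}
 h_z(t')=\int dt\;w\Big(\frac{t+t'}T\Big)U(t)\Phi_z(t).
 \label{h}
\end{equation}
A shift of the integration variable gives the exact identity
\begin{equation}
 U(t')h_z(t')=\sum_mF_m\,e^{-ik_mt'}\,\Psi_m .
 \label{exact}
\end{equation}
We split the integral (\ref{h}) at $|t|=t_0$, with $t_0\ge1$ independent of
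$k$.

Consider first $|t|\le t_0$. For all but finitely many such $t$, the point
$\phi^{-t}z$ is interior and $\chi(-t)=1$ for large $k$. The operator $U(t)$
carries $G_{z,t}$ back to $p(z)$. Its complex vector becomes
$(Y_\alpha,\Theta_\alpha)=\alpha e_u+i\alpha^{-1}e_s$, with $\alpha>0$ the
stretching factor. The transported and the normalized values of $Y$ lie in
the same quadrant all along the path. The branch of $Y_\alpha^{-1/2}$ is
therefore the one continued in $\alpha$ from $\alpha=1$. Using (\ref{close})
and the convergence of the invariant lines, we obtain
\[
 U(t)\Phi_z(t)=e^{i\varphi}S_z\eta_{z,t}+o(1),
\]
where the phase $\varphi$ does not depend on $t$. The profile
\[
 \eta_{z,t}=|\xi|^{1/4}(\pi Y_\alpha)^{-1/2}
 \exp\Big[\frac{i|\xi|\Theta_\alpha}{2Y_\alpha}y^2-\frac{\sigma^2}2\Big]
\]
is evaluated on the trajectory of $z$ and is independent of $k$. A Gaussian
integration gives
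\begin{equation}
 \langle g|\eta_{z,t}\rangle
 =\sqrt2\,|\xi|^{1/4}\,(Y_\alpha-i|\xi|\Theta_\alpha)^{-1/2}.
 \label{overlap}
\end{equation}

These overlaps cannot cancel. The last bracket has the form
$\alpha z_1+\alpha^{-1}z_2$, with $z_1,z_2$ nonzero complex numbers
independent of $t$. It never vanishes, since
${\rm Im}(\Theta_\alpha/Y_\alpha)>0$. It is thus confined to a sector of
opening less than $\pi$, and the overlaps to a sector of opening less than
$\pi/2$. Let $h^0_z$ be the part $|t|\le t_0$ of $h_z(0)$, and put
$Z(z)=\langle g_z|h^0_z\rangle$. Choose $0<t_1\le1$ with $w\ge1/2$ on
$[-t_1,t_1]$. Then
\[
 \liminf_{k\to\infty}|Z(z)|\ge2^{-3/2}\int_{-t_1}^{t_1}
 |\langle g|\eta_{z,t}\rangle|\,dt>0 .
\]
The right-hand side depends on neither $t_0$ nor $T$. After a slight
reduction of $K$ it exceeds a constant $2c_K>0$. We interpret $1/Z$ as zero
where $|Z|<c_K$, and define
\begin{equation}
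 M(t')=\int_K\frac{|h_z(t')\rangle\langle g_z|}{Z(z)}\,d\mu .
\end{equation}

Suppose that $|t'|\le T(\ln k)^{-\delta/2}$. As $w$ is uniformly continuous,
the part $|t|\le t_0$ of $h_z(t')$ is $h^0_z+o(1)$, uniformly in $z$ and
$t'$. It is enough to work along subsequences on which $1/T$ converges. Then
$h^0_z/Z=S_z\eta_z+o(1)$ for each $z\in K$, with uniformly bounded norms,
where $\eta_z$ is independent of $k$ and $\langle g|\eta_z\rangle=1$. We
apply (\ref{HS1}) and dominated convergence to the errors, and (\ref{HS3}) to
$\eta_z-g$. It follows that the short-time part of $M(t')$ differs from $I_K$
by $o(k)$.

The remaining times satisfy $t_0<|t|\le(1-\epsilon/2)L_k$. By (\ref{HS1}),
the error in (\ref{poisson}) contributes $O(Tk^{4/5})=o(k)$. The main term at
time $t$ is, apart from the window, $U(t)M_t$ with
\[
 M_t=\int_K\frac{\chi(-t)}{Z(z)}\,|G_{z,t}\rangle\langle g_z|\,d\mu .
\]
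The unknown propagator $U(t)$ does not increase the norm and can be dropped.
What is left involves only Gaussians:
\[
 \|M_t\|_2^2\le C\iint e^{-k|z-z'|^2/4}\,
 |\langle G_{z',t}|G_{z,t}\rangle|\,d\mu\,d\mu' ,
\]
where the integral is over pairs in $K$ for which both cutoffs are nonzero.

Fix $z$. The first factor has integral at most 4 over $z'$, and the region
$|z'-z|>\rho$ contributes at most $Ce^{-b|t|}$. By the lower bound on
$\vartheta$, the Wigner functions of both packets have covariances at most
$Ce^{O(a)|t|}/k$. If their centers are more than $\rho$ apart, the overlap is
at most $\exp[-e^{(2b-O(a))|t|}/C]\le Ce^{-b|t|}$. All other $z'$ satisfy
(\ref{pairs}) at time $-t$, and the Lemma applies. Altogether
\begin{equation}
 \|M_t\|_2\le Ck\,e^{-b|t|/2},
\end{equation}
with $C$ independent of $t_0$. Integrating over $t$ and using (\ref{HS2}), we
find
\begin{equation}
 \|M(t')-P\|_2\le\mu(D\setminus K)^{1/2}+Cke^{-bt_0/2}+o(k)
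 \label{MP}
\end{equation}
for $|t'|\le T(\ln k)^{-\delta/2}$. For all other $t'$, Eqs.~(\ref{HS1}) and
(\ref{poisson}) still give $\|M(t')\|_2\le CTk$.

It remains to localize in energy. Let $R$ be a Schwartz function with unit
integral, whose Fourier transform $\hat R$ is supported in $[-1,1]$. Set
\[
 \bar M=\int dt'\;\Delta\,R(\Delta t')\,U(t')M(t')U(-t').
\]
The times $|t'|>T(\ln k)^{-\delta/2}$ carry a weight smaller than any power
of $1/\ln k$, and $P$ commutes with $U(t')$. Hence $\bar M$ obeys
(\ref{MP}), up to the fixed factor $\int|R|$. On the other hand, by
(\ref{exact}),
\begin{equation}
 \bar M|n\rangle=\int_Kd\mu\,\frac{\langle g_z|n\rangle}{Z(z)}
 \sum_mF_m\,\hat R\Big(\frac{k_m-k_n}\Delta\Big)\Psi_m ,
 \label{expansion}
\end{equation}
where the sum refers to the orbit of $p(z)$. This is a finite combination of
scar functions satisfying (\ref{local}). The moduli of its coefficients add
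up to at most $Ck^{9/4}$. The sum of the squared errors over $n$ is at most
$\|\bar M-P\|_2^2$. By (\ref{MP}), this is an arbitrarily small fraction of
$N$ if we take first $K$ large, then $t_0$ large, and then $k$ large. Letting
$K$ and $t_0$ grow slowly enough with $k$ proves Theorem 1.

Equation (\ref{alltimes}) follows by splitting $g_z$ with $P$. We have
\[
 \int\|(1-\Pi)U(t)Pg_z\|^2d\mu=\|(1-\Pi)P\|_2^2=o(N)
\]
for every $t$, and $\int_D\|(1-P)g_z\|^2d\mu=o(N)$ by the proof of
(\ref{HS2}). Theorem 1 also holds for the Gaussian window $e^{-t^2/2T^2}$ of
Ref.~\cite{WBVB} when $T\le L_k/(4\sqrt{\ln\ln k})$. In that case the times
beyond $(1-\epsilon/2)L_k$ carry a vanishing weight, and for them the bound
$\|M_t\|_2\le Ck$ suffices.

We turn to Theorem 2, and put $\beta=\epsilon/16$. We claim that the
collisions within $k^{-1/2+\beta}$ of a PO with
$L_\gamma\le(1-\epsilon)L_k$ form a set whose measure tends to zero. The
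argument is the one used by Saussol, Troubetzkoy and Vaienti for the return
times of cylinders and balls \cite{STV}, where the link between such times
and Lyapunov exponents appears.

Fix a finite partition of the collision space into rectangles, with entropy
$\mathfrak h>0$, and take $a$ much smaller than $\epsilon$ and
$\epsilon\mathfrak h$. Let $J$ and $J_1$ be the integer parts of
$(\frac12-2\beta)j_k$ and $(1-\epsilon/2)j_k$. Discard a set of arbitrarily
small measure, so that $q(X)$ is bounded below and the ergodic averages
converge uniformly. A PO within $k^{-1/2+\beta}$ of $X$ then stays in the
charts of $X$, and within $k^{-\beta+O(a)}\le k^{-\beta/2}$ of its orbit, for
$|j|\le J$. The first $J_1$ flights of this stretch have total length
$(1-\epsilon/2+o(1))L_k>L_\gamma$. The period of the PO is thus at most $J_1$
collisions.

Outside a further set of measure $O(k^{-\beta/2}\ln k)$, this stretch of the
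orbit of $X$ keeps a distance $k^{-\beta/2}$ from the edges of the
rectangles. Its itinerary, a word of length $2J$, then coincides with that of
the PO. It is fixed by the period and by its first $J_1$ symbols. Discard
once more a set of vanishing measure, as allowed by the Shannon--McMillan
theorem. There remain at most $J_1e^{(\mathfrak h+a)J_1}$ such words, each of
measure at most $e^{-2(\mathfrak h-a)J}$. Since $2J-J_1\sim\epsilon j_k/4$,
the product tends to zero, and the claim follows.

Let now $K\subset D$ be a compact set, of nearly full volume, of points whose
trajectories are regular up to and including the first collisions beyond
times $\pm T$. Remove the points whose next collision belongs to the set in
the claim, and call the rest $K_k$. For $z\in K_k$ and $|t|\le T$, we show
that $U(t)g_z$ has overlap $O(k^{-\infty})$ with every tube allowed in
Theorem 2.

If $\phi^tz$ is within $1/(2\ln k)$ of the wall, this follows from the cutoff
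$\chi$. Otherwise $\phi^tz$ differs by at least $k^{-1/2+\beta/2}$, in
position or in direction, from every point of the PO and of its time reverse.
If it did not, the Lipschitz continuity of the collisions along trajectories
from $K$ would contradict $z\in K_k$. The transverse widths of the tube, in
position and in angle, are within powers of $\ln k$ of $k^{-1/2}$. A mismatch
in position thus makes the integrand of the overlap $O(k^{-\infty})$. A
mismatch in direction does the same to the Gaussian integral over $y$.

It follows that $I_{K_k}\psi=O(k^{-\infty})$, uniformly for
$\psi\in{\cal V}_k$. With $e_n=\|(1-I_{K_k})|n\rangle\|$ we get
$|\langle n|\psi\rangle|\le e_n\|\psi\|+o(1)$, and so
\[
 {\rm dist}\big(|n\rangle,{\cal V}_k\big)^2\ge1-e_n^2-o(1).
\]
By (\ref{HS2}) and the claim, the mean of $e_n^2$ is as small as we please
when $K$ and $k$ are large. Since $0\in{\cal V}_k$, the distance never
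exceeds 1. This proves Theorem 2.

These results have definite limits. They are statements in the mean, with no
rate of convergence, and they leave out $o(N)$ eigenstates. The exceptional
states may include the bouncing ball modes \cite{Hassell}, which are also
treated separately in Ref.~\cite{Vergini}. For the same reason,
Eq.~(\ref{alltimes}) concerns most packets and not one prescribed packet,
such as that of Ref.~\cite{WBVB}. As in Ref.~\cite{Revuelta}, the scar
functions contain the exact propagator up to time $T$. Finally, the
optimality of the length $L_k$ has been proved only for fixed $T$.

In conclusion, the description of the stadium by short POs, first seen
numerically just past the first recurrence, extends to the resolution of
individual eigenstates. A total of $k^{1+o(1)}$ orbits, no longer than about
twice the Ehrenfest time, reproduces almost all of them through the explicit
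expansion (\ref{expansion}), in which only nearby Bohr--Sommerfeld levels
take part. The mechanism has two ingredients. The quantization rule makes the
contributions along each orbit add without cancellation, and hyperbolicity
makes the overlaps among orbits decay exponentially with the propagation
time.

\begin{thebibliography}{99}
\bibitem{Gutzwiller} M. C. Gutzwiller, \emph{Chaos in Classical and Quantum
Mechanics} (Springer, New York, 1990).
\bibitem{Heller} E. J. Heller, Phys. Rev. Lett. \textbf{53}, 1515 (1984).
\bibitem{Tomsovic} S. Tomsovic and E. J. Heller, Phys. Rev. Lett.
\textbf{67}, 664 (1991); \textbf{70}, 1405 (1993).
\bibitem{WBVB} D. Wisniacki, F. Borondo, E. Vergini, and R. M. Benito,
\emph{Beyond the first recurrence in scar phenomena}, Phys. Rev. E
\textbf{62}, R7583 (2000).
\bibitem{homoclinic} D. A. Wisniacki, E. Vergini, R. M. Benito, and
F. Borondo, Phys. Rev. Lett. \textbf{97}, 094101 (2006); E. G. Vergini,
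\emph{ibid.} \textbf{108}, 264101 (2012).
\bibitem{FND} F. Faure, S. Nonnenmacher, and S. De Bi\`evre, Commun. Math.
Phys. \textbf{239}, 449 (2003); S. Eswarathasan and S. Nonnenmacher, Ann.
Inst. Fourier \textbf{67}, 2307 (2017).
\bibitem{KaplanHeller} L. Kaplan and E. J. Heller, Phys. Rev. E \textbf{59},
6609 (1999).
\bibitem{Vergini} E. G. Vergini, J. Phys. A \textbf{33}, 4709 (2000),
arXiv:chao-dyn/9904038.
\bibitem{Carlo} E. G. Vergini and G. G. Carlo, J. Phys. A \textbf{33}, 4717
(2000); \textbf{34}, 4525 (2001); G. G. Carlo, E. G. Vergini, and
P. Lustemberg, arXiv:nlin/0204055.
\bibitem{Ermann} L. Ermann and M. Saraceno, arXiv:0806.4590; L. Ermann and
G. G. Carlo, arXiv:2612.15327.
\bibitem{Revuelta} F. Revuelta, R. M. Benito, F. Borondo, and E. Vergini,
Phys. Rev. E \textbf{87}, 042921 (2013); F. Revuelta, E. Vergini,
R. M. Benito, and F. Borondo, \emph{ibid.} \textbf{102}, 042210 (2020).
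\bibitem{Han} See the appendix of X. Han, arXiv:2611.04131.
\bibitem{Bunimovich} L. A. Bunimovich, Commun. Math. Phys. \textbf{65}, 295
(1979); N. Chernov and R. Markarian, \emph{Chaotic Billiards} (AMS,
Providence, 2006).
\bibitem{KS} A. Katok and J.-M. Strelcyn, with F. Ledrappier and
F. Przytycki, \emph{Invariant Manifolds, Entropy and Billiards; Smooth Maps
with Singularities}, Lecture Notes in Math. 1222 (Springer, Berlin, 1986);
Y. Lima and C. Matheus, arXiv:1606.05863.
\bibitem{Ralston} J. Ralston, in \emph{Studies in Partial Differential
Equations}, MAA Stud. Math. 23 (1982), p. 206; A. Katchalov, Y. Kurylev, and
M. Lassas, \emph{Inverse Boundary Spectral Problems} (Chapman and Hall/CRC,
Boca Raton, 2001), Chap. 2.
\bibitem{Katok} A. Katok, Publ. Math. IH\'ES \textbf{51}, 137 (1980).
\bibitem{STV} B. Saussol, S. Troubetzkoy, and S. Vaienti,
arXiv:math/0109197; arXiv:math/0205169.
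\bibitem{Hassell} A. Hassell, Ann. of Math. \textbf{171}, 605 (2010); Z. Li
and M. Zworski, arXiv:2609.36501.
\end{thebibliography}
\end{document}
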